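\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Critical bond percolation in hyperbolic random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha\in(1/2,1)$, $\nu>0$ and $R=2\log(n/\nu)$. The hyperbolic geometric graph $\G_n$ is built on a Poisson process with $n$ points on average in a hyperbolic disc of radius $R$, by joining the pairs at distance at most $R$. Its degrees follow a power law with exponent $2\alpha+1$, and its giant component survives when each edge is retained with any fixed probability $p>0$.

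We locate the phase transition, as $p\to0$, at
\[
p_c=\frac{\sqrt\pi\,\Gamma(1-\alpha/2)}{2\,\Gamma((1-\alpha)/2)}\;\nu^{-\alpha}n^{\alpha-1}.
\]
For $n^{-1/(2\alpha)}\ll p\le p_c$ the largest components have order $pn^{1/(2\alpha)}$, and we identify their joint scaling limit. For $p=(1+\eps)p_c$ with $\eps>0$ fixed, there is a unique component of order $\sqrt n$, and it obeys a law of large numbers. The change occurs in the window $\eps=\Theta((\log n)^{-2})$, throughout which we determine the exponent of the largest component.
\end{abstract}

\section{Introduction and main results}

\subsection{Hyperbolic random geometric graphs}

We consider the model of Krioukov et al.\ \cite{KPKVB}. Fix $\alpha\in(1/2,1)$ and $\nu>0$, and put $R:=2\log(n/\nu)$. In the hyperbolic plane of curvature $-1$, with polar coordinates $(r,\theta)$, take a Poisson process of intensity
\[
n\,\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R)-1}\,dr\,\frac{d\theta}{2\pi},\qquad 0\le r\le R .
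\]
The graph $\G_n$ joins two of its points when their hyperbolic distance is at most $R$. Given $p=p_n$, we obtain $\G_n(p)$ by retaining each edge independently with probability $p$. Its components, in decreasing order of size, are $\C_1,\C_2,\dots$

For fixed $p>0$ the component $\C_1$ has linear size \cite{CF}. A phase transition can therefore be seen only when $p\to0$. For scale-free graphs without geometry this transition has been studied closely (see Section \ref{earlier}). For hyperbolic graphs, to our knowledge, neither its location nor its nature was known. We determine both.

\subsection{Main results}

The expected number of vertices within distance $R/2$ of the origin is asymptotic to
\[
m:=\nu^\alpha n^{1-\alpha}.
\]
Define
\[
\lambda_c:=\frac{\sqrt\pi\,\Gamma(1-\frac\alpha2)}{2\,\Gamma(\frac{1-\alpha}2)},\qquad
p_c:=\frac{\lambda_c}{m},\qquad \lambda_n:=pm,\qquad \eps:=\frac p{p_c}-1 .
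\]
With $\psi:=\Gamma'/\Gamma$, we also put
\[
\sigma^2:=\frac1{\alpha^2}+\frac{\psi'(\frac{1-\alpha}2)-\psi'(1-\frac\alpha2)}4,\qquad
a_c:=\frac{\pi^2\sigma^2\alpha^2}{2(1-\alpha)^2},\qquad
\gamma:=\frac{4\alpha\nu}{\pi(2\alpha-1)} .
\]

Up to $p_c$, and slightly beyond, the large components are formed by the vertices of highest degree and their neighbours. The limit is described by an infinite graph $\HH_\lambda$. Let $\T:=\mathbb R/\mathbb Z$. The vertices of $\HH_\lambda$ are the points $(x,y)$ of a Poisson process on $\T\times(0,\infty)$ with intensity $2\alpha y^{-2\alpha-1}dx\,dy$. Pairs are joined independently with probability $1-e^{-\lambda^2J}$, where
\begin{equation}\label{J}
J\big((x,y),(x',y')\big):=\int_\T\min\Big\{\frac y{|\sin\pi(z-x)|},\frac{y'}{|\sin\pi(z-x')|}\Big\}^{2\alpha}dz .
\end{equation}
The \emph{mass} of a set of vertices is the sum of their $y$-coordinates.

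\begin{theorem}\label{T1}
Let $\lambda\in[0,\lambda_c]$. Almost surely the components of $\HH_\lambda$ have finite masses, which can be listed as $M_1\ge M_2\ge\cdots$. Suppose that
\[
\lambda_n\to\lambda,\qquad pn^{1/(2\alpha)}\to\infty,\qquad \limsup_{n\to\infty}\eps(\log n)^2<a_c .
\]
Then for every $k\ge1$
\[
\frac{(|\C_1|,\dots,|\C_k|)}{\gamma\,p\,n^{1/(2\alpha)}}\ \stackrel{\mathcal D}{\longrightarrow}\ (M_1,\dots,M_k).
\]
\end{theorem}

At $p=p_c$ the largest component thus has order $n^{\alpha-1+1/(2\alpha)}$, which is $o(\sqrt n)$. Our second result shows that the constant $a_c$ is sharp and describes the growth beyond it.

\begin{theorem}\label{T2}
Suppose that $\eps\to0$ and $\liminf_{n\to\infty}\eps(\log n)^2\ge a_c$. Then
\[
|\C_1|=\sqrt n\,\exp\Big(-(1+o_\P(1))\frac{(2\alpha-1)\pi\sigma}{\sqrt{8\eps}}\Big).
\]
\end{theorem}

Together the two theorems show that, for $p=p_c(1+a/(\log n)^2)$ with $a\in\mathbb R$,
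\[
\frac{\log|\C_1|}{\log n}\ \stackrel{\P}{\longrightarrow}\
\begin{cases}
\alpha-1+\dfrac1{2\alpha}& a\le a_c,\\[2mm]
\dfrac12-\dfrac{(2\alpha-1)\pi\sigma}{\sqrt{8a}}& a\ge a_c .
\end{cases}
\]

For the supercritical phase, put
\[
\varphi(u):=\frac2\pi\arcsin\min\{1,e^u\},\qquad \mu(ds):=2\alpha e^{-2\alpha s}ds .
\]
Let $\rho_{\lambda,h}$ be the largest solution of
\begin{equation}\label{fix}
\rho(s)=1-\exp\Big(-\lambda\int_{-h}^h\varphi(s+t)\rho(t)\,\mu(dt)\Big),\qquad s\in\mathbb R,
\end{equation}
and let $\rho_\lambda$ be its increasing limit as $h\to\infty$.

\begin{theorem}\label{T3}
Suppose that $\lambda_n\to\lambda\in(\lambda_c,\infty)$. Then
\[
\frac{|\C_1|}{\sqrt n}\stackrel{\P}{\longrightarrow}\zeta(\lambda):=\frac{\gamma\lambda}{\sqrt\nu}\int_{\mathbb R}e^s\rho_\lambda(s)\,\mu(ds)\in(0,\infty),
\qquad \frac{|\C_2|}{\sqrt n}\stackrel{\P}{\longrightarrow}0 .
\]
Moreover, as $\lambda\downarrow\lambda_c$,
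\begin{equation}\label{BKT}
\log\zeta(\lambda)\sim-\frac{(2\alpha-1)\pi\sigma}{\sqrt{8(\lambda/\lambda_c-1)}} .
\end{equation}
\end{theorem}

The proofs start from an idea of Fountoulakis and Yukich \cite[Section 6.3]{FY}. They showed that the variance of the number of isolated vertices of $\G_n$ is produced by points so close to the origin that typically there are none. Conditioning on the absence of these points, roughly those with $R-r>R/(2\alpha)$, lowers the order of the variance.

We apply the same conditioning to the expected number of open paths. In suitable coordinates this expectation is the Green function of a centred random walk, which is recurrent at $p=p_c$. The conditioning kills the walk on leaving an interval with length of order $\log n$. The Green function then stays bounded for $p-p_c$ up to order $p_c/(\log n)^2$, and this is the source of the window. We also follow \cite{FY} in computing the measure of the intersection of two balls of radius $R$. There it gives a covariance, and here it gives the kernel \eqref{J}.

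\medskip
\noindent{\bf Remarks.} (i) As $t=|x-x'|\to0$, the kernel $J$ is asymptotic to a constant times $t^{1-2\alpha}\big((y+y')^{2\alpha}-|y-y'|^{2\alpha}\big)$. This is the expression in \cite[Lemma 3.3]{FY}. In particular, the limit in Theorem \ref{T1} retains the geometry of the model.

\medskip
\noindent(ii) Christoph, Morawski and Wigderson \cite{CMW} relate percolation on a general finite graph to the reciprocal of its spectral radius. For $\G_n$ the spectral radius is at least the square root of the maximum degree, which is $n^{1/(4\alpha)+o(1)}$. Its reciprocal is therefore $o(p_c)$ and does not locate the transition found here.

\medskip
\noindent(iii) In the range of Theorem \ref{T2} we obtain only the first-order term of $\log(\sqrt n/|\C_1|)$. We do not treat the range $p/p_c\to\infty$.

\medskip
\noindent{\bf Notation and terminology.} We write a.a.s.\ for ``with probability tending to one'', and use $o_\P$ and $O_\P$ in their usual sense. The constants $c,C>0$ do not depend on $n$ and may change from line to line. Paths are oriented and self-avoiding. Paths and neighbours refer to $\G_n(p)$ unless stated otherwise. Throughout, $\lambda_n$ is bounded and $n$ is large.

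\subsection{Percolation on scale-free graphs}\label{earlier}

The power law for the degrees of $\G_n$ was proved in \cite{GPP}. The giant component was found in \cite{BFM}, and its law of large numbers in \cite{FM}. The latter paper introduced the passage from the disc to a half-plane, of which our coordinates are a variant. Robustness of the giant component under deletion of a fixed fraction of the edges is due to Candellero and Fountoulakis \cite{CF}.

The closest earlier work is that of Bhamidi, Dhara and van der Hofstad \cite{BDH} on rank-one random graphs with degree exponent in $(2,3)$. These graphs have no geometry. They found a critical constant with a component of order $\sqrt n$ above it. Below it they obtained a scaling limit in terms of a graph of the type studied by Durrett and Kesten \cite{DK}. We take from \cite{BDH} this two-phase picture and the device of linking hubs by paths of length two. Theorems \ref{T1} and \ref{T3} establish the picture in a spatial model. As far as we know, the limit at the critical point itself, the window of Theorem \ref{T2}, and \eqref{BKT} have not been obtained for rank-one graphs either. Configuration models and preferential attachment graphs with infinite variance are treated in \cite{DHL} and \cite{MS}.

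Singularities of the form \eqref{BKT} are known for growing random graphs \cite{Rio,EMO}, as is a window of width $(\log n)^{-2}$ \cite{JMM}. Our comparison with a killed random walk follows that line of work.

\section{Auxiliary results}

\subsection{Approximating a hyperbolic ball}

To the point $(r,\theta)$ we assign the \emph{position} $x:=\theta/(2\pi)\in\T$ and the \emph{level} $s:=R/4-r/2\ge-R/4$. Put
\[
S:=\frac{\log m}{2\alpha}=\frac{1-\alpha}{2\alpha}\log n+O(1),\qquad S^+:=S+\log\log n .
\]
The expected number of vertices above level $t$ is at most $2e^{-2\alpha(t-S)}$; see Appendix \ref{app}. Hence a.a.s.\ no vertex lies above $S^+$. For a Poisson process, conditioning on this event is the same as deleting such vertices. \emph{From now on they are deleted.}

Set
\[
\Delta:=\frac{4\alpha\lambda_n}{\pi(2\alpha-1)}\,e^{(2\alpha-1)R/4}.
\]
Direct substitution gives
\begin{equation}\label{scales}
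\Delta e^S=\gamma pn^{1/(2\alpha)},\qquad m\Delta=\gamma\lambda_n\sqrt{n/\nu},\qquad
\frac{\pi^2\sigma^2}{8S^2}\sim\frac{a_c}{(\log n)^2}.
\end{equation}
The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{coord}
There is $\eta=n^{-c}$ such that the following hold for $s,t\in[-R/4,S^+]$.
\begin{enumerate}
\item[(i)] The intensity of vertices is within a factor $1\pm\eta$ of $m\,dx\,\mu(ds)$.
\item[(ii)] The points $(x,s)$ and $(x',t)$ are adjacent in $\G_n$ if $|\sin\pi(x-x')|\le(1-\eta)e^{s+t}$, and only if $|\sin\pi(x-x')|\le(1+\eta)e^{s+t}$.
\item[(iii)] The levels of the neighbours of a point added at level $s$ form a Poisson process whose intensity is within a factor $1\pm\eta$ of $\lambda_n\varphi(s+t)\mu(dt)$.
\item[(iv)] For fixed $L\in(0,\infty]$, the expected number of these neighbours with level at most $-R/4+L$ is $(1+o(1))(1-e^{-(2\alpha-1)L})\Delta e^s$, uniformly in $s$.
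\end{enumerate}
\end{lemma}

\begin{lemma}\label{dens}
The function $f_U(u):=2\alpha\lambda_ce^{-\alpha u}\varphi(u)$ is a probability density with variance $\sigma^2$. It lies between two constant multiples of $\min\{e^{(1-\alpha)u},e^{-\alpha u}\}$.
\end{lemma}

\subsection{Mapping paths to a random walk}

Let $U,U_1,U_2,\dots$ be independent with density $f_U$. Under $\mathbf P_s$, define
\[
s_0:=s,\qquad s_j:=U_j-s_{j-1},\qquad \tau_h:=\min\{j\ge1:s_j>h\}.
\]
Then $(s_{2i})$ is a symmetric random walk. The link with $\G_n(p)$ is the identity
\begin{equation}\label{tilt}
\lambda\varphi(s+t)\,\mu(dt)=\frac\lambda{\lambda_c}\,e^{\alpha(s-t)}f_U(s+t)\,dt .
\end{equation}

Add a point at level $s$, and let $F\ge0$ be a function of the levels of the remaining vertices of a path of length $j$ starting there. We apply the Mecke formula \cite[Theorem 4.4]{LP} and integrate the positions one at a time. Lemma \ref{coord}(iii) and \eqref{tilt} give
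\begin{equation}\label{paths}
\E\sum_{\text{paths of length }j}F\ \le\ b^je^{\alpha s}\,\mathbf E_s\big[e^{-\alpha s_j}F(s_1,\dots,s_j)\big],
\qquad b:=\frac{(1+\eta)\lambda_n}{\lambda_c}.
\end{equation}
By Lemma \ref{coord}(iv), extending a path by one unrestricted step from level $t$ contributes a further factor of at most $2\Delta e^t$.

\subsection{Vertices near the boundary}

Our lower bounds on component sizes come from attaching vertices of low level.

\begin{lemma}\label{leaves}
Fix $A\ge0$ and $L>0$, and call a vertex \emph{peripheral} if its level is at most $-R/4+L$. Let $V$ be a set of vertices with levels at least $-A$, determined by the restriction of $\G_n(p)$ to the non-peripheral vertices. Put $W:=\Delta\sum_{v\in V}e^{s(v)}$, where $s(v)$ is the level of $v$, and suppose that $W\to\infty$ in probability. Then
\[
(1+o_\P(1))(1-e^{-(2\alpha-1)L})\,W
\]
peripheral vertices have a neighbour in $V$.
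\end{lemma}

\begin{proof}
Condition on the non-peripheral part. For a peripheral location $z$, let $d(z)$ count the points of $V$ within distance $R$ of $z$. The number in question is Poisson with mean $\int(1-(1-p)^{d(z)})$, the integral being against the intensity of peripheral vertices. This mean differs from $\int pd(z)$ by at most $\int p^2\binom{d(z)}2$.

Lemma \ref{coord}(iv) evaluates $\int pd(z)$ as $(1+o(1))(1-e^{-(2\alpha-1)L})W$. Since $\varphi(u)\le e^u$, a peripheral point has on average at most $Ce^{-R/4}$ neighbours above level $-A$. The error term therefore has expectation at most $Cne^{-R/2}=O(1)$. Poisson concentration completes the proof.
\end{proof}

\section{Preparing for the proofs}

\subsection{The Green function of the killed walk}

For $b\ge0$ and $s\le h$, define
\[
G_h(s):=\sum_{j\ge0}b^j\,\mathbf E_s\big[e^{(1-\alpha)(s_j-h)};\ \tau_h>j\big].
\]

\begin{lemma}\label{green}
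\begin{enumerate}
\item[(i)] For each $\delta\in(0,1)$ there are $h_0$ and $C$ such that $\sup_{s\le h}G_h(s)\le C$ whenever $h\ge h_0$ and $b\le1+(1-\delta)\pi^2\sigma^2/(8h^2)$.
\item[(ii)] For each $b_0<\infty$ there is $h\in\mathbb R$ such that $\sup_{s\le h}G_h(s)\le2$ whenever $b\le b_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (ii), choose $h$ with $b_0\P(U\le2h)\le1/2$. For $s\le h$ we have $\mathbf P_s(s_1\le h)\le\P(U\le2h)$, so the $j$th term is at most $2^{-j}$.

For (i), we may assume that $b$ equals its upper bound. Choose $\delta'>0$ with $(1+3\delta')^{-2}>1-\delta$, and put $\xi:=\pi/(2(1+3\delta')h)$. Write $\E e^{i\xi U}=r e^{2i\xi u_0}$, where
\[
r=1-\sigma^2\xi^2/2+O(\xi^3),\qquad u_0=\E U/2+o(1)\qquad(h\to\infty).
\]
The function $H(s):=\cos(\xi(s-u_0))$ satisfies $\mathbf E_sH(s_1)=rH(s)$. For large $h$ we have $br\le1-c/h^2$, and $H\ge c_1>0$ on $[-(1+2\delta')h,(1+2\delta')h]$. Define
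\[
g(s):=\begin{cases}c_1& s<-(1+\delta')h,\\ H(s)&-(1+\delta')h\le s\le h,\\ 0&s>h.\end{cases}
\]
With $I:=[-h-1,-h]$, we claim that
\begin{equation}\label{super}
b\,\mathbf E_sg(s_1)\le g(s)-c_2\mathbf 1_I(s),\qquad s\le h .
\end{equation}

If $s<-(1+\delta')h$, then $g(s_1)\ne0$ forces $U_1<-\delta'h$. The left side is then $O(e^{-ch})$, which is less than $c_1$.

Otherwise, outside the event $\{|U_1|>\delta'h\}$ we have $s_1\in[-(1+\delta')h,(1+2\delta')h]$. On this interval $g\le H-c_1\mathbf 1_{(h,h+1]}$. Hence
\[
b\,\mathbf E_sg(s_1)\le brH(s)+Ce^{-ch}-c_1\mathbf P_s\big(s_1\in(h,h+1]\big).
\]
The first two terms sum to at most $H(s)$. The probability is bounded below for $s\in I$, because $f_U$ is bounded below on $[-1,1]$. This proves \eqref{super}.

Iterating \eqref{super} yields $c_2\sum_jb^j\mathbf P_s(s_j\in I,\ \tau_h>j)\le g(s)\le1$. Finally, Lemma \ref{dens} gives $e^{(1-\alpha)(t-h)}\le C\,\mathbf P_t(s_1\in I)$ for $t\le h$. So the $j$th term of $G_h(s)$ is at most $C$ times the $(j+1)$th term of the last sum.
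\end{proof}

\subsection{Components below a given level}

Given $h$, call a vertex \emph{tall} if its level exceeds $h$.

\begin{lemma}\label{count}
Let $h\le S^+$, let $b$ be as in \eqref{paths}, and suppose that $\sup_{s\le h}G_h(s)\le C_0$. Then, with $C$ depending only on $C_0$, $\alpha$ and $\sup_n\lambda_n$, the following hold.
\begin{enumerate}
\item[(i)] For a point added at level $s\le S^+$, the expected number of paths starting there whose other vertices are not tall is at most
$1+C\Delta\big(e^s+e^{\alpha s+(1-\alpha)h}\big)$.
\item[(ii)] The expected number of paths of length at least two with no tall vertex is at most $C\Delta^2me^{2(1-\alpha)h}$.
\item[(iii)] For $K>0$, with probability at least $1-C/K^2$, every connected subgraph with no tall vertex has at most $2+K\Delta e^{\alpha S+(1-\alpha)h}$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{paths}, the paths of length $j+1$ in (i) contribute at most
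\[
2\Delta\,b^je^{\alpha s}\,\mathbf E_s\big[e^{(1-\alpha)s_j};\ \tau_h>j\big].
\]
This is $2\Delta e^s$ for $j=0$. The sum over $j\ge1$ is at most $2\Delta bC_0e^{\alpha s+(1-\alpha)h}$, by the Markov property at time $1$.

For (ii), choose the second vertex of the path, at level $s\le h$. Then choose the first vertex, and a nontrivial path starting at the second. The expectation is at most
\[
2m\int_{-\infty}^h2\Delta e^s\cdot C\Delta e^{\alpha s+(1-\alpha)h}\,\mu(ds)\le C\Delta^2me^{2(1-\alpha)h}.
\]

For (iii), consideration of a spanning tree shows that
\begin{equation}\label{tree}
\text{a connected graph on $y$ vertices has at least $(y-1)(y-2)$ paths of length $\ge2$.}
\end{equation}
Now use (ii), Markov's inequality, and $\sqrt m=e^{\alpha S}$.
\end{proof}

\subsection{A branching process in a strip}

Let $\mathfrak X_\lambda$ be the branching process in which the children of an individual at level $s$ form a Poisson process of intensity $\lambda\varphi(s+t)\mu(dt)$ on $\mathbb R$. Iterating the right side of \eqref{fix}, starting from the constant $1$, gives a sequence which decreases to $\rho_{\lambda,h}$. Thus $\rho_{\lambda,h}(s)$ is the probability that an individual at level $s$ has an infinite line of descendants with levels in $[-h,h]$. It is nondecreasing in $s$, $\lambda$ and $h$.

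\begin{lemma}\label{surv}
For each $\delta>0$ there are $h_0$ and $c>0$ such that, if $h\ge h_0$ and $\lambda/\lambda_c\ge1+(1+\delta)\pi^2\sigma^2/(8h^2)$, then $\rho_{\lambda,h}>0$ everywhere and $\rho_{\lambda,h}(s)\ge ch^{-3}$ for $s\ge h$.
\end{lemma}

\begin{proof}
Put $c_0:=|\E U|+1$ and $\xi:=\pi/(2(h-c_0))$. Write $\E[e^{i\xi U};|U|\le h/2]=re^{2i\xi u_0}$. Since $U$ has exponential tails, $r=1-\sigma^2\xi^2/2+O(\xi^3)$ and $|u_0|<c_0$ for large $h$. Let
\[
g(s):=\cos(\xi(s-u_0))\,\mathbf 1\{|s-u_0|\le\pi/(2\xi)\},
\]
which is supported in $[-h,h]$.

If $g(s)>0$ and $|U|\le h/2$, then $|U-s-u_0|\le3\pi/(2\xi)$, and so $g(U-s)\ge\cos(\xi(U-s-u_0))$. Therefore $\mathbf E_sg(s_1)\ge rg(s)$ for all $s$. For large $h$ we also have $r\lambda/\lambda_c\ge1+\beta$, where $\beta:=\delta\pi^2\sigma^2/(16h^2)\le1$.

Put $w(s):=\frac\beta2e^{\alpha(s-h)}g(s)$, so that $0\le w\le\beta/2$. By \eqref{tilt},
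\[
1-\exp\Big(-\lambda\int_{-h}^h\varphi(s+t)w(t)\,\mu(dt)\Big)\ge1-e^{-(1+\beta)w(s)}\ge w(s).
\]
Every iterate starting from $1$ thus stays above $w$, and $\rho_{\lambda,h}\ge w$. Positivity follows from \eqref{fix}.

For $s\ge h$ we have $\varphi(s+t)=1$ on $[-h,h]$, so $\rho_{\lambda,h}(s)\ge1-\exp(-\lambda\int w\,d\mu)$. Finally, $g\ge c/h$ on a unit interval within bounded distance of $-h$. Hence
\[
\int w\,d\mu=\alpha\beta\int e^{-\alpha(t+h)}g(t)\,dt\ge ch^{-3}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T1}}

By \eqref{scales}, the normalisation in the theorem is $\Delta e^S$, and it tends to infinity. The hypothesis on $\eps$ implies that $\limsup b\le1$. It also implies that Lemma \ref{green}(i) applies to $h=S+B$ for every fixed $B\in\mathbb R$ and large $n$, with a constant which does not depend on $B$.

\subsection{The graph of hubs}\label{hubs}

Fix $D>0$. A \emph{hub} is a vertex of level at least $S-D$. We mark the hub $(x,s)$ by $(x,y)$, where $y:=e^{s-S}$. Let $\HH^D$ be the finite subgraph of $\HH_\lambda$ induced by $\{y\ge e^{-D}\}$. By Lemma \ref{coord}(i), the marks converge in total variation to the vertex set of $\HH^D$.

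Let $\mathcal A_n^D$ be the graph on the hubs in which two hubs are joined if they have a common neighbour that is not a hub. Condition on the marks. For a nonempty set $Q$ of hubs, let $N_Q$ count the non-hubs whose set of neighbouring hubs is exactly $Q$. The $N_Q$ are independent Poisson variables.

By Lemma \ref{coord}(ii), a point $(z,t)$ lies in the balls of radius $R$ around two hubs $u$ and $v$ precisely when
\[
e^t\ge(1+O(\eta))\,e^{-S}\max\Big\{\frac{|\sin\pi(z-x_u)|}{y_u},\frac{|\sin\pi(z-x_v)|}{y_v}\Big\}.
\]
As $x_u\ne x_v$, the maximum is bounded below in $z$, so the constraint $t\ge-R/4$ is automatic. We have $\mu([t,\infty))=e^{-2\alpha t}$ and $e^{2\alpha S}=m$. The intersection of the two balls therefore has intensity measure $(1+o(1))m^2J(u,v)$, of which $O(1)$ lies at the levels of hubs. With Lemma \ref{coord}(iv), we obtain
\[
\E N_{\{u\}}\sim\Delta e^Sy_u,\qquad \E N_{\{u,v\}}\to\lambda^2J(u,v),\qquad \E N_Q=O(p)\quad(|Q|\ge3).
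\]
Moreover, a.a.s.\ no two hubs are neighbours, since $p\to0$.

It follows that $\mathcal A_n^D$ converges in distribution to $\HH^D$ as a marked graph. For a connected set $K$ in $\mathcal A_n^D$, let $\overline K$ consist of $K$ and all its neighbours in $\G_n(p)$. Then $\overline K$ is connected, and
\begin{equation}\label{size}
|\overline K|=\big(\operatorname{mass}(K)+o_\P(1)\big)\Delta e^S .
\end{equation}

\subsection{Paths which leave the hubs}\label{irr}

Fix $B,D_0>0$ and let $D>D_0$. In this subsection we delete the vertices above $h:=S+B$. Call a vertex a \emph{top hub} if its level is at least $S-D_0$.

A path $v_0,v_1,\dots$ from a top hub is \emph{regular} if all of its vertices of even index are hubs, and \emph{irregular} otherwise. When no two hubs are neighbours, a regular path stays in $\overline K$, where $K$ is the component of $v_0$ in $\mathcal A_n^D$.

Let $E_j$ be the event that $j$ is odd, or that $s_{2i}<S-D$ for some $2i\le j$. Put
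\[
\Xi:=\sup_{s\in[S-D_0,h]}\ \sum_{j\ge0}b^j\,\mathbf E_s\big[e^{(1-\alpha)(s_j-h)};\ \tau_h>j,\ E_j\big].
\]
The levels along an irregular path of length $j$ or $j+1$ satisfy $E_j$. The expected number of top hubs is bounded. So \eqref{paths} gives, with $C=C(B,D_0)$,
\begin{equation}\label{irrbound}
\begin{aligned}
\E\,\#\{\text{irregular paths}\}&\le C\,\Xi\,\Delta e^S,\\
\E\,\#\{\text{irregular paths ending at a top hub}\}&\le C\,\Xi .
\end{aligned}
\end{equation}
The second bound uses that $s-s_j$ and $h-s_j$ are bounded when both ends of the path are top hubs.

We claim that
\begin{equation}\label{Xi}
\lim_{D\to\infty}\limsup_{n\to\infty}\Xi=0 .
\end{equation}
By the Markov property and Lemma \ref{green}(i), the terms with $j\ge L$ sum to at most
\[
Cb^L\,\mathbf P_s(\tau_h>L)\le Cb^L\,\mathbf P_s\Big(\max_{2i\le L}(s_{2i}-s)\le B+D_0\Big).
\]
The last probability depends on neither $n$ nor $s$. It tends to $0$ as $L\to\infty$, because a nondegenerate symmetric random walk is unbounded above. Also $\limsup_nb^L\le1$.

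Now fix $j<L$, and note that the integrand in the $j$th term is at most $1$. If $j$ is odd, the law of $s_j+s$ is fixed. Then $s_j-h\to-\infty$ in probability, and the term vanishes as $n\to\infty$. If $j$ is even, the term is at most $b^j\mathbf P_s(\min_{2i\le j}(s_{2i}-s)<D_0-D)$, which is small for large $D$. This proves \eqref{Xi}.

\subsection{Proof of the scaling limit}

Put $X_n:=(|\C_1|,\dots,|\C_k|)/(\Delta e^S)$. Let $X_n^D$ and $X^D$ list the $k$ largest component masses of $\mathcal A_n^D$ and $\HH^D$, padded with zeros. By Section \ref{hubs}, $X_n^D\to X^D$ in distribution.

Given $\delta>0$, we choose $B$, $D_0$ and $D$ in turn, so that the following fail with total probability at most $3\delta+o(1)$.
\begin{enumerate}
\item[(a)] No vertex lies above $S+B$.
\item[(b)] Every connected subgraph with no top hub has at most $\delta\Delta e^S$ vertices. This is possible by Lemma \ref{count}(iii) with $h=S-D_0$.
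\item[(c)] There are at most $\delta\Delta e^S$ irregular paths, and none ends at a top hub. This holds for all large $D$, by \eqref{irrbound} and \eqref{Xi}.
\end{enumerate}
By (c), a component of $\G_n(p)$ with a top hub has all its top hubs in a single component $K$ of $\mathcal A_n^D$. It consists of $\overline K$ and at most $\delta\Delta e^S$ further vertices. By (b), the remaining components of $\G_n(p)$ and the remaining sets $\overline K$ have at most $\delta\Delta e^S$ vertices. With \eqref{size}, we conclude that
\begin{equation}\label{approx}
\limsup_{D\to\infty}\limsup_{n\to\infty}\P\big(\|X_n-X_n^D\|_\infty>2\delta\big)\le3\delta .
\end{equation}

It remains to let $D\to\infty$ in $\HH^D$. For each $\lambda\in[0,\lambda_c]$ some sequence $p$ satisfies the hypotheses of the theorem. So \eqref{size} and the convergence of $\mathcal A_n^D$ transfer two bounds to $\HH^D$, both uniform in $D$.
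\begin{itemize}
\item By Lemma \ref{count}(i) with $h=S+B$, the total mass of the components meeting $\HH^{D_0}$ is tight for each $D_0$.
\item By Lemma \ref{count}(iii), the largest component mass of $\HH^D\setminus\HH^{D_0}$ tends to $0$ in probability as $D_0\to\infty$.
\end{itemize}
By monotonicity in $D$, both statements hold for $\HH_\lambda$. Since $\HH^{D_0}$ is finite, all masses are finite and only finitely many exceed any positive number. The components of the vertices of $\HH^{D_0}$ increase to their components in $\HH_\lambda$, so $X^D\to(M_1,\dots,M_k)$ in probability. Together with \eqref{approx}, this proves the theorem. \qed

\section{Proof of Theorem \ref{T2}}

Put $S_\eps:=\pi\sigma/\sqrt{8\eps}$. By hypothesis and \eqref{scales}, $S_\eps\to\infty$, $S_\eps\le(1+o(1))S$, and $m\Delta=\Theta(\sqrt n)$. Fix a small $\delta>0$.

\subsection{The upper bound}

Take $h:=(1-\delta)S_\eps$, which is at most $S$ for large $n$. Then $\eps=(1-\delta)^2\pi^2\sigma^2/(8h^2)$ and $\eta=o(h^{-2})$, so Lemmas \ref{green}(i) and \ref{count} apply.

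If a component contains a tall vertex, each of its vertices is the end of a path which starts at a tall vertex and meets no other. By Lemma \ref{count}(i), the expected total size of these components is at most
\[
2m\int_h^\infty(1+C\Delta e^s)\,\mu(ds)\le Cm\Delta e^{-(2\alpha-1)h}.
\]
By Lemma \ref{count}(iii), the largest of the other components has size $O_\P(\Delta e^{\alpha S+(1-\alpha)h})$. This is of no larger order, because $h\le S$. Hence
\[
|\C_1|=O_\P\big(\sqrt n\,e^{-(2\alpha-1)(1-\delta)S_\eps}\big).
\]

\subsection{The lower bound}

Now take $h:=(1+\delta)S_\eps$. We distinguish two cases, passing to subsequences if necessary.

\medskip
\noindent\emph{The case $h>(1-\delta)S$.} A.a.s.\ some vertex has level at least $(1-\delta)S$. By Lemma \ref{leaves}, the number of its neighbours is a.a.s.\ at least
\[
c\Delta e^{(1-\delta)S}=cm\Delta e^{-(2\alpha-1+\delta)S}\ge c\sqrt n\,e^{-(2\alpha-1+\delta)h/(1-\delta)} .
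\]

\medskip
\noindent\emph{The case $h\le(1-\delta)S$.} Here $me^{-2\alpha h}\ge e^{2\alpha\delta S}$ exceeds every power of $h$. Call $[-h,h]$ the strip, and put
\[
K_0:=\lceil h^4\rceil,\qquad K_1:=\lfloor mh^{-4}\rfloor,\qquad \lambda_-:=(1-h^{-3})\lambda_n .
\]
A.a.s.\ we can choose $K_0$ roots with levels in $(h+1,h+2]$. We explore breadth first from the roots, using only vertices of the strip, until $K_1$ such vertices have been added or the exploration dies out.

Exploring a vertex multiplies the intensity of the undiscovered vertices by $1-p$ inside its ball, and leaves it unchanged elsewhere. At most $K_0+K_1\le2K_1$ vertices are explored. So the intensity is never reduced by more than the factor $(1-p)^{2K_1}\ge1-Ch^{-4}$.

By Lemma \ref{coord}(iii), the new neighbours of a vertex at level $s$ can therefore be thinned so that their levels are Poisson with intensity $\lambda_-\varphi(s+t)\mu(dt)$ on the strip. We add only the neighbours kept by this thinning. Until it stops, the exploration then agrees with $K_0$ independent copies of $\mathfrak X_{\lambda_-}$ restricted to the strip.

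Since $\eps=(1+\delta)^2\pi^2\sigma^2/(8h^2)$, Lemma \ref{surv} applies to $\lambda_-$. The probability that all copies die out is at most $(1-ch^{-3})^{K_0}=o(1)$. Thus a.a.s.\ $K_1$ vertices are added, and one component contains at least $K_1/K_0\ge cmh^{-8}$ vertices of the strip.

The vertices with levels in $(h+2,h+3]$ have not been examined. In $\G_n$ they are adjacent to every vertex of the strip. Each is therefore joined to this component with probability at least $ch^{-8}$, independently. A.a.s.\ the component thus contains a set $V$ of at least $ch^{-8}me^{-2\alpha h}$ vertices above level $h$. Lemma \ref{leaves} gives, a.a.s.,
\[
|\C_1|\ge c\Delta e^h|V|\ge ch^{-8}\sqrt n\,e^{-(2\alpha-1)h}.
\]

\medskip
In both cases $|\C_1|\ge\sqrt n\,e^{-(2\alpha-1+C\delta)S_\eps}$ a.a.s., with $C$ independent of $\delta$. Since $\delta$ is arbitrary, the theorem follows. \qed

\section{Proof of Theorem \ref{T3}}

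Put $Z:=\int e^s\rho_\lambda(s)\mu(ds)$, which is positive by Lemma \ref{surv}. In view of \eqref{scales}, we must show that $Z<\infty$, that $|\C_1|/(m\Delta)\to Z$, and that $|\C_2|/(m\Delta)\to0$.

\subsection{The lower bound}

We use the following special case of a theorem of Bollob\'as, Janson and Riordan \cite[Theorem 9.10]{BJR}.

\begin{theorem}\label{BJR}
Let $\bar\mu$ be a finite measure on a compact metric space. Let $V_m$ be a Poisson process of intensity $(1+o(1))m\bar\mu$, with uniform error. Let $\kappa_m$ be uniformly bounded symmetric kernels, and let $\kappa$ be an irreducible, almost everywhere continuous kernel. Suppose that, for almost every $(u,v)$, we have $\kappa_m(u_m,v_m)\to\kappa(u,v)$ whenever $u_m\to u$ and $v_m\to v$. Join pairs $u,v\in V_m$ independently with probability $\kappa_m(u,v)/m$, and let $\C$ be the largest component. Then, for continuous $f$,
\[
\frac1m\sum_{v\in\C}f(v)\stackrel{\P}{\longrightarrow}\int f\rho\,d\bar\mu,
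\]
where $\rho(u)$ is the survival probability from $u$ of the Poisson branching process with offspring intensity $\kappa(u,v)\bar\mu(dv)$.
\end{theorem}

We apply this on $\T\times[-A,A]$ with $\bar\mu=dx\,\mu(ds)$ and
\[
\kappa\big((x,s),(x',t)\big)=\lambda\mathbf 1\{|\sin\pi(x-x')|\le e^{s+t}\}.
\]
Lemma \ref{coord} gives the convergence of the kernels. The kernel $\kappa$ is irreducible because the points of positive level are mutually adjacent, and every point is adjacent to a positive measure of them. By rotation invariance, $\rho(x,s)=\rho_{\lambda,A}(s)$.

Take $f=e^s$, and apply Lemma \ref{leaves} to the largest component among the vertices with levels in $[-A,A]$. For large $A$ we obtain
\begin{equation}\label{lower}
\frac{|\C_1|}{m\Delta}\ge(1-e^{-(2\alpha-1)L})\int_{-A}^Ae^s\rho_{\lambda,A}(s)\,\mu(ds)-o_\P(1).
\end{equation}
The deterministic term increases to $Z$ as $A,L\to\infty$.

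\subsection{The upper bound}

Fix $\lambda_1>\lambda$, and take the constant $h$ given by Lemma \ref{green}(ii) with $b_0=\lambda_1/\lambda_c$. As before, tall means above level $h$. For $\lambda'\in[\lambda,\lambda_1]$, let $q_k(s,\lambda')$ be the probability that $\mathfrak X_{\lambda'}$, started at level $s$, contains at least $k$ tall individuals, the root included.

\begin{lemma}\label{qk}
We have $q_1(s,\lambda_1)\le C\min\{1,e^{\alpha s}\}$, and
\[
\lim_{k\to\infty}\lim_{\lambda'\downarrow\lambda}q_k(s,\lambda')\le\rho_\lambda(s).
\]
\end{lemma}

\begin{proof}
In $\mathfrak X_{\lambda_1}$, an individual at level $t$ has on average at most $Ce^t$ tall children, since $\varphi(u)\le e^u$. Consider the tall descendants of an individual at level $s$ which have no tall individual strictly in between. By \eqref{tilt} and the bound on $G_h$, their expected number is at most $C(e^s+e^{\alpha s})$, exactly as in Lemma \ref{count}(i). This proves the first assertion.

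Define the \emph{rank} of an individual as the number of its tall strict ancestors. The bound just proved shows that a.s.\ there are finitely many tall individuals of each rank.

Give the individuals of $\mathfrak X_{\lambda_1}$ independent uniform labels in $[0,\lambda_1]$. We obtain $\mathfrak X_{\lambda'}$ by deleting each non-root individual whose label exceeds $\lambda'$, together with its descendants. A tree with at least $k$ tall individuals has at least $k$ of rank less than $k$. The event defining $q_k$ thus depends on finitely many labels, and so $q_k(s,\lambda')\downarrow q_k(s,\lambda)$ as $\lambda'\downarrow\lambda$.

Now work in $\mathfrak X_\lambda$. Let $F$ be the event that there is no infinite line of descent with bounded levels, so that $\P(F)=1-\rho_\lambda(s)$. Let $\mathcal F_j$ be generated by the individuals of rank at most $j$. If there are infinitely many tall individuals, there is one of each rank. On the event that one has rank $j$, we have $\P(F\mid\mathcal F_j)\le1-\rho_\lambda(h)$, and $\rho_\lambda(h)>0$ by Lemma \ref{surv}. L\'evy's zero-one law gives $\P(F\mid\mathcal F_j)\to\mathbf 1_F$. Hence $F$ a.s.\ fails when there are infinitely many tall individuals, which is the second assertion.
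\end{proof}

Let $Y_k$ be the number of vertices of $\G_n(p)$ in components with at least $k$ tall vertices. Fix $\lambda'\in(\lambda,\lambda_1)$, write $q_k:=q_k(\cdot,\lambda')$, and put $Tf(s):=\lambda'\int\varphi(s+t)f(t)\mu(dt)$.

By Lemma \ref{coord}(iii), the exploration of the component of an added point embeds in $\mathfrak X_{\lambda'}$ with levels preserved. Suppose that the root is not tall and the tree has at least $k$ tall individuals. Then either the subtree of one child has at least $k$ of them, or the subtrees of two children each have at least one. This has probability at most $Tq_k(s)+(Tq_1(s))^2$.

The function $e^t\min\{1,e^{\alpha t}\}$ is $\mu$-integrable, so Lemma \ref{qk} gives $Tq_1(s)\le Ce^s$. The squared term and the tall vertices therefore contribute $O(m)=o(m\Delta)$ to $\E Y_k$. Thus
\[
\E Y_k\le o(m\Delta)+(1+\eta)\,m\int_{\mathbb R}q_k(t)\Big(\lambda'\int_{-R/4}^h\varphi(s+t)\,\mu(ds)\Big)\mu(dt).
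\]
The bracket is at most $C\Delta e^t$ for all $t$. For fixed $t$ it is asymptotic to $(\lambda'/\lambda)\Delta e^t$, as in the proof of Lemma \ref{coord}(iv). Dominated convergence yields
\begin{equation}\label{upper}
\limsup_{n\to\infty}\frac{\E Y_k}{m\Delta}\le\frac{\lambda'}\lambda\int e^tq_k(t,\lambda')\,\mu(dt)<\infty .
\end{equation}

Next we show that the components with fewer than $k$ tall vertices are negligible. A path with exactly one tall vertex splits there into two paths of the kind counted in Lemma \ref{count}(i). By the Mecke formula and Lemma \ref{count}(ii), the expected number of paths of length at least two with at most one tall vertex is at most
\[
C\Delta^2m+Cm\int_h^{S^+}(1+\Delta e^s)^2\mu(ds)\le C\Delta^2m^{1/\alpha}\log n=o(m^2\Delta^2).
\]
By \eqref{tree}, the largest connected subgraph with at most one tall vertex has size $o_\P(m\Delta)$. A component with fewer than $k$ tall vertices is a union of at most $k$ such subgraphs. Therefore
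\begin{equation}\label{small}
\max\{|\C|:\ \C\text{ has fewer than $k$ tall vertices}\}=o_\P(m\Delta).
\end{equation}

\subsection{Proof of the law of large numbers and of (\ref{BKT})}

By \eqref{lower} and \eqref{small}, a.a.s.\ $\C_1$ has at least $k$ tall vertices, so $|\C_1|\le Y_k$. Comparing \eqref{lower} with \eqref{upper} shows that $Z<\infty$.

Let $\delta\in(0,\min\{Z,1\})$. By \eqref{lower}, a.a.s.\ $|\C_1|\ge(Z-\delta)m\Delta$. By Lemma \ref{qk} and dominated convergence, we can choose $k$ and $\lambda'$ so that the right side of \eqref{upper} is at most $Z+\delta$. Since $Y_k\ge(Z-\delta)m\Delta$ a.a.s., it follows that
\[
\E\big(Y_k/(m\Delta)-(Z-\delta)\big)_+\le2\delta+o(1).
\]
By Markov's inequality, with probability at least $1-2\sqrt\delta-o(1)$,
\[
(Z-\delta)m\Delta\le|\C_1|\le Y_k\le(Z+\sqrt\delta)m\Delta .
\]
By \eqref{small}, we also have $|\C_2|\le Y_k-|\C_1|+o_\P(m\Delta)$. Letting $\delta\to0$ proves both limits.

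Finally, let $\eps_j\downarrow0$ and put $\zeta_j:=\zeta((1+\eps_j)\lambda_c)$. Choose $n_j\uparrow\infty$ so that $\eps_j(\log n_j)^2\ge j$ and
\[
\P\big(\zeta_j/2\le|\C_1|/\sqrt{n_j}\le2\zeta_j\big)\ge1/2
\]
when $n=n_j$ and $\eps=\eps_j$. Theorem \ref{T2}, applied along this sequence, gives $\log\zeta_j\sim-(2\alpha-1)\pi\sigma/\sqrt{8\eps_j}$. This is \eqref{BKT}. \qed

\appendix

\section{Proof of Lemmas \ref{coord} and \ref{dens}}\label{app}

\begin{proof}[Proof of Lemma \ref{coord}]
With $r=R/2-2s$, the intensity of the vertices is exactly
\[
\frac{1-e^{-2\alpha r}}{(1-e^{-\alpha R})^2}\;m\,dx\,\mu(ds).
\]
The fraction is at most $2$, which gives the bound on the expected number of vertices above a given level. Since $\alpha>1/2$, we have $R/4-S^+\ge c\log n$. So $r\ge c\log n$ whenever $s\le S^+$, and (i) follows.

The hyperbolic law of cosines gives the distance $d$ between two points as
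\[
\cosh d=\cosh(r-r')+2\sinh r\sinh r'\,\sin^2\pi(x-x').
\]
For points at levels $s$ and $t$, we therefore have $d\le R$ if and only if
\[
\sin^2\pi(x-x')\le e^{2(s+t)}\,\frac{(1-e^{r-r'-R})(1-e^{r'-r-R})}{(1-e^{-2r})(1-e^{-2r'})}.
\]
As $r,r'\in[c\log n,R]$, the fraction is $1+O(n^{-c})$. This gives (ii).

The set $\{x\in\T:|\sin\pi x|\le e^u\}$ has measure $\varphi(u)$. Also $\varphi(u+v)/\varphi(u)=1+O(\sqrt{|v|})$ as $v\to0$, uniformly in $u$. So (iii) follows from (i) and (ii), after decreasing $c$.

For (iv) with $L<\infty$, note that $s+t\to-\infty$ uniformly in the range of integration, and that $\varphi(u)\sim\frac2\pi e^u$ as $u\to-\infty$. The expectation is thus asymptotic to
\[
\frac{2\lambda_n}\pi e^s\int_{-R/4}^{-R/4+L}e^t\mu(dt)=(1-e^{-(2\alpha-1)L})\Delta e^s .
\]
Since $\varphi(u)\le e^u$, the levels above $-R/4+L$ contribute at most $Ce^{-(2\alpha-1)L}\Delta e^s$. This settles the case $L=\infty$.
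\end{proof}

\begin{proof}[Proof of Lemma \ref{dens}]
The two-sided bound follows from $\frac2\pi\min\{1,e^u\}\le\varphi(u)\le\min\{1,e^u\}$. For $\alpha-1<z<\alpha$, Fubini's theorem and the beta integral give
\[
\int e^{zu}f_U(u)\,du=\frac{2\alpha\lambda_c}{\alpha-z}\int_\T|\sin\pi x|^{z-\alpha}dx
=\frac{2\alpha\lambda_c}{\alpha-z}\cdot\frac{\Gamma(\frac{1+z-\alpha}2)}{\sqrt\pi\,\Gamma(1+\frac{z-\alpha}2)} .
\]
At $z=0$ this equals $1$, and the second derivative of its logarithm equals $\sigma^2$.
\end{proof}

\end{document}
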